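\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Hadamard's theorem]{On Hadamard's factorization theorem for quaternionic functions}
\author{Claude}
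\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonvanishing entire function of a complex variable has finite order exactly when its logarithm is a polynomial. A nonvanishing entire slice--regular function may have no $*$-logarithm at all, and its order may be any real number greater than one. We prove that Hadamard's theorem survives if the polynomial is replaced by a path of polynomials: such a function has finite order if and only if it is, up to a constant, the multiplicative integral of a H\"older path of polynomials of bounded degree. This yields a Hadamard factorization of all entire slice--regular functions of finite order. The same description holds for entire matrix functions of any size which are unitary on the real axis, and so extends Potapov's multiplicative representation from exponential type to every finite order.
\end{abstract}

\maketitle

\section{Introduction}

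Denote by $\H$ the algebra of quaternions. An entire slice--regular function is the sum of a power series $f(q)=\sum_l q^la_l$, $a_l\in\H$, which converges on $\H$. Its \emph{order} is
\[
\limsup_{r\to\infty}\frac{\log^+\log^+\max_{|q|\le r}|f(q)|}{\log r}.
\]
Multiplying series as if $q$ were central gives the $*$-product, and with it the $*$-exponential $\exp_*f=\sum_l f^{*l}/l!$, which never vanishes (see \cite{GSS,CSS,AdF}).

Gentili, Prezelj and Vlacci \cite{GPV}, and independently Altavilla and de Fabritiis \cite{AdF1}, studied the equation $\exp_*f=g$ for a nonvanishing $g$; see also \cite{AM}. It can always be solved locally, but it may have no solution on a ball. Even $\exp_*(qi)*\exp_*(qj)$ has no entire $*$-logarithm (Example~\ref{ex1}). This leaves a gap in the theory of entire functions. The zeroes can be collected in a Weierstrass product \cite{GV,CSS}, but a nonvanishing factor remains. For complex functions of finite order, Hadamard's theorem identifies that factor as the exponential of a polynomial. Over $\H$ it can have any real order $\rho>1$ (Example~\ref{ex2}), and to our knowledge it has not been described.

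Our aim is to show that the logarithm of such a function is a \emph{path} of polynomials. Let $P_t$, $0\le t\le1$, be quaternionic polynomials of degree at most $m$ without constant term, with $P_0=0$. The \emph{increment} $P_{s,t}$ is the unique polynomial of the same kind such that
\[
\exp_*(P_s)*\exp_*(P_{s,t})\equiv\exp_*(P_t)\pmod{q^{m+1}}.
\]
We call $P=(P_t)$ a \emph{polynomial path of degree $m$} if, for $1\le l\le m$, the coefficient of $q^l$ in $P_{s,t}$ has modulus at most $C|t-s|^{l/m}$, with $C$ independent of $s,t$. Its \emph{multiplicative integral} is
\begin{equation}\label{Exp}
\Exp_*(P)=\lim\ \exp_*(P_{t_0,t_1})*\exp_*(P_{t_1,t_2})*\dots*\exp_*(P_{t_{N-1},t_N}),
\end{equation}
where the mesh of the partition $0=t_0<\dots<t_N=1$ tends to zero. If all the coefficients commute, then $P_{s,t}=P_t-P_s$ and $\Exp_*(P)=\exp_*(P_1)$. In the language of Lyons \cite{Ly}, $P$ is a rough path in a nilpotent group of jets, and \eqref{Exp} solves the linear differential equation driven by $P$.

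Here is our main result. Part $(a)$ is a standard convergence argument, given in Section~\ref{basic}. The new statement is $(b)$, whose proof is completed in Subsection~\ref{proofs}.

\begin{theo}\label{main}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item[$(a)$] For every polynomial path $P$ of degree $m$, the limit \eqref{Exp} exists uniformly on compact sets, and is a nonvanishing entire slice--regular function of order at most $m$.
\item[$(b)$] Every nonvanishing entire slice--regular function $g$ of finite order $\rho$, with $g(0)=1$, equals $\Exp_*(P)$ for a polynomial path $P$ of degree at most $C_0(1+\rho)$.
\end{enumerate}
\end{theo}

For $a\in\H\setminus\{0\}$, put $E_\ell(q;a)=(1-qa^{-1})*\exp_*\big(\sum_{l=1}^{\ell}q^la^{-l}/l\big)$. Allowing zeroes, we obtain the factorization announced in the title.

\begin{corollary}\label{hadamard}
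Let $f\not\equiv0$ be an entire slice--regular function of finite order $\rho$, and let $\ell=\lfloor\rho\rfloor$. Then
\[
f(q)=q^{\nu}\,\big(E_\ell(q;a_1)*E_\ell(q;a_2)*\cdots\big)*\Exp_*(P)\,c,
\]
where $\nu\ge0$ is an integer, $c\in\H\setminus\{0\}$, the finite or infinite sequence $(a_j)$ satisfies $\sum|a_j|^{-s}<\infty$ for all $s>\rho$, and $P$ is a polynomial path of degree at most $C_0(1+\rho)$.
\end{corollary}

Polynomial paths and their integrals $\Exp(P)$ are defined in the same way for polynomials in $z\in\C$ with matrix coefficients. Our second main result is the following.

\begin{theo}\label{matrix}
An entire $n\times n$ matrix function $G$, unitary on $\R$ and with $G(0)=1$, has finite order if and only if $G=\Exp(P)$ for a polynomial path $P$ with skew--Hermitian coefficients. If the order is $\rho$, one can take $P$ of degree at most $C_n(1+\rho)$, with $C_n$ depending only on $n$.
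\end{theo}

The closest earlier result is due to Potapov \cite{Po}. If $G$ has exponential type, then $e^{i\tau z}G(z)$ is contractive in the upper half-plane for some $\tau$, and his theorem represents $G$ by a path of degree one. Beyond exponential type no such $\tau$ exists. In another direction, Kutzschebauch and Studer \cite{KS} proved that every holomorphic map from an open Riemann surface to $\mathrm{SL}_2(\C)$ is a product of two exponentials; there the exponents are subject to no growth or reality condition.

Let us describe the proof. We have to join $G$ to the identity by a path whose length, measured on $|z|\le R$, is polynomial in $R$ for all $R$ at once. The obvious path $G(tz)$ can have exponential length. In Section~\ref{frames} we pass to matrix functions on the upper half-plane which are merely bounded on $\R$, so that triangular matrices become available. Spectral factorization brings us back to unitary functions, as in the dressing method of Zakharov and Shabat \cite{ZS}. Section~\ref{local} treats one scale $|z|\approx R$ by a Euclidean algorithm, in which each remainder is twisted by a scalar exponential so as to stay bounded on $\R$ and near the origin. One of its two moves is modelled on the multiplicativity of Mennicke symbols \cite{BMS}. Section~\ref{global} links the scales.

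By Theorem~\ref{main}$(a)$ the degree of $P$ cannot be smaller than $\rho$, so our bound has the right order of magnitude. We do not determine the least possible degree, nor whether $P$ can be taken of bounded variation.

\section{Preliminary results}

We identify $\H$ with the real algebra of the complex matrices $\left(\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right)$, and use the operator norm. The stem function (see \cite{GP}) of $f(q)=\sum q^la_l$ is then the entire $2\times2$ matrix function $F(z)=\sum z^la_l$. Every entire $F$ with $F(\R)\subset\H$ arises in this way. The $*$-product corresponds to the matrix product, and the symmetrization $f^s$ to $\det F$.

Let $\bS$ be the sphere of imaginary units. If $F(x+iy)=a+ib$ with $a,b\in\H$ and $i$ the complex scalar, then $f(x+Iy)=a+Ib$ for $I\in\bS$. The extreme values of $|a+Ib|^2$ and the eigenvalues of $F^*F$ at $x+iy$ are both equal to $|a|^2+|b|^2\pm2|\Im(\bar ab)|$. Hence $f$ and $F$ have the same order, and $f$ has a zero on $x+\bS y$ exactly when $\det F(x+iy)=0$.

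For a power series $H=\sum z^lH_l$ with matrix coefficients, set
\[
[H]=\sup_{l\ge1}\|H_l\|^{1/l}.
\]
If $H(0)=K(0)=1$ and $P(0)=0$, comparison with geometric series gives
\begin{equation}\label{gauge}
[HK]\le[H]+[K],\qquad [H^{-1}],\,[\log H]\le2[H],\qquad[\exp P]\le2[P].
\end{equation}
If $H\equiv K\pmod{z^{m+1}}$ and $[H],[K]\le a$, then
\begin{equation}\label{jet}
\|H(z)-K(z)\|\le4(a|z|)^{m+1}\qquad\text{for }a|z|\le1/2.
\end{equation}
The condition defining a polynomial path reads $[P_{s,t}]\le C|t-s|^{1/m}$.

\begin{definition}
We denote by $\cU_n$ the group of entire maps $G\colon\C\to\mathrm{SL}_n(\C)$ which are unitary on $\R$ and satisfy $G(0)=1$.
\end{definition}

Throughout, $\C^+$ is the \emph{closed} upper half-plane. A function is called holomorphic on $\C^+$ if it is continuous there and holomorphic in the interior.

\begin{lemma}\label{bernstein}
Let $H\in\cU_n$ and $\kappa\ge1$. If $\log\|H(z)\|\le\kappa$ for $z\in\C^+$, $|z|\le r$, then, with $C$ depending only on $n$,
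\[
\log\|H(z)^{\pm1}\|\le C\kappa|\Im z|/r\quad\text{for }|z|\le r/2,\qquad\text{and}\qquad[H]\le C\kappa/r.
\]
\end{lemma}

\begin{proof}
The function $\log\|H\|$ is subharmonic and vanishes on $\R$. In the half-disc, the harmonic measure of the arc is at most $C\Im z/r$ when $|z|\le r/2$. The first estimate follows, since $\|H(\bar z)\|=\|H(z)^{-1}\|\le\|H(z)\|^{n-1}$. Cauchy's inequalities on $|z|=r/(2\kappa)$ give the second.
\end{proof}

Two classical theorems will be used.
\begin{itemize}
\item \emph{Spectral factorization} \cite{WM}. A measurable positive definite matrix function on $\R$, bounded together with its inverse, equals $o^*o$ almost everywhere, where $o$ and $o^{-1}$ are bounded and holomorphic in the open upper half-plane.
\item \emph{The corona theorem with bounds} \cite[Chapter VIII]{Ga}. If $f_1,\dots,f_n$ are holomorphic on a disc and $0<\eps\le\max_i|f_i|\le1$ there, then $\sum f_ig_i=1$ for holomorphic $g_i$ with $|g_i|\le C\eps^{-C}$, where $C$ depends only on $n$.
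\end{itemize}

\section{Basic properties of the multiplicative integral}\label{basic}

The next statement is an instance of the extension theorem of \cite{Ly} and of the sewing lemma of \cite{FPM}. We include the usual proof in order to record the growth.

\begin{proposition}\label{sewing}
Let $P$ be a polynomial path of degree $m$ with matrix coefficients. Then $\Exp(P)$ exists, the convergence is uniform on compact sets, and $\log\|\Exp(P)(z)^{\pm1}\|\le C(1+|z|^m)$.
\end{proposition}

\begin{proof}
Put $X_{s,t}=\exp P_{s,t}(z)$, $\tau=|z|^m(t-s)$ and $\theta=1+1/m$. By \eqref{gauge} and \eqref{jet}, if $s<u<t$ and $\tau$ is small, then
\[
\|X_{s,t}-1\|\le1/4,\qquad\|X_{s,u}X_{u,t}-X_{s,t}\|\le C\tau^\theta.
\]
We claim that there are $C',\tau_0$ such that, for $\tau\le\tau_0$, the product over any partition of $[s,t]$ lies within $C'\tau^\theta\le1/4$ of $X_{s,t}$. We argue by induction on the number $N$ of intervals. If $N\ge2$, some division point has its two neighbours at distance at most $2(t-s)/(N-1)$. By induction, deleting it changes the product by at most $(3/2)^2C(2\tau/(N-1))^\theta$. Repeating the deletion proves the claim, because $\sum N^{-\theta}<\infty$.

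A product over a sufficiently fine partition of any subinterval of $[0,1]$ splits into at most $1+2|z|^m/\tau_0$ blocks, each within $1/2$ of the identity. So the product and its inverse are bounded by $\exp(C(1+|z|^m))$. By telescoping, on a compact set a refinement changes the product by at most a constant times $\sum(t_{i+1}-t_i)^\theta$, which tends to zero with the mesh.
\end{proof}

If $P$ has quaternionic or skew--Hermitian coefficients, so do its increments. This proves Theorem~\ref{main}$(a)$ and the ``if'' part of Theorem~\ref{matrix}. The converse statements will be deduced from the following criterion.

\begin{proposition}\label{criterion}
Let $H_t$, $0\le t\le1$, be invertible entire matrix functions with $H_0=1$, $H_t(0)=1$ and $[H_s^{-1}H_t]\le C|t-s|^{1/m}$. Let $P_t$ be the Taylor polynomial of degree $m$ of $\log H_t$ at $0$. Then $P$ is a polynomial path and $\Exp(P)=H_1$.
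\end{proposition}

\begin{proof}
The increment $P_{s,t}$ is the Taylor polynomial of $\log(H_s^{-1}H_t)$, so $P$ is a polynomial path by \eqref{gauge}. Fix a compact set. On it, $H_s^{-1}H_t$ is close to $1$ for small $|t-s|$, and is therefore bounded for all $s,t$. By \eqref{jet}, $\exp P_{s,t}-H_s^{-1}H_t=O(|t-s|^{1+1/m})$. Telescoping concludes the proof.
\end{proof}

\section{Frames on the upper half-plane}\label{frames}

\begin{definition}
A \emph{frame} is a holomorphic map $w\colon\C^+\to\mathrm{SL}_n(\C)$ which is bounded on $\R$.
\end{definition}

\begin{proposition}\label{unitarize}
For every frame $w$ there is a unique $\widehat w\in\cU_n$ such that $w^{-1}\widehat w$ is bounded on $\C^+$. If $\|w^{\pm1}\|\le K$ on $\R$, then $\|(w^{-1}\widehat w)^{\pm1}\|\le K$ on $\C^+$.
\end{proposition}

\begin{proof}
Write $w^*w=o^*o$ on $\R$ by spectral factorization; then $\|o^{\pm1}\|\le K$. The functions $(\det o)^{\pm1}$ are bounded with unimodular boundary values, hence constant, and we may assume $\det o=1$. The function $\widehat w=wo^{-1}$ is bounded on bounded sets and has unitary boundary values almost everywhere. By Morera's theorem, the formula $\widehat w(\bar z)=(\widehat w(z)^*)^{-1}$ extends it to an entire function. A constant unitary right factor makes $\widehat w(0)=1$. The quotient of two solutions is bounded on both half-planes, so uniqueness follows from Liouville's theorem.
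\end{proof}

\subsection{Moderate and joinable frames}\label{conventions}

Fix an integer $k\ge5$, and let $D$ be a large integer. The following conventions are essential.
\begin{itemize}
\item An exponent written $O(1)$ is bounded in terms of $n$ and of the exponents $O(1)$ in the hypotheses. It does \emph{not} depend on $k$ or $D$.
\item A constant written $C$ may also depend on $k$, but not on $D$.
\item Every statement is meant for $D$ large in terms of all these quantities. In particular $C\le D$.
\end{itemize}
For $z\in\C^+$ put
\[
\omega(z)=\Im z\;|z|^{k-1}(1+|z|)^3 .
\]
We write $f\lesssim K$ on a set if $\|f\|\le K\exp(D^{O(1)}\omega)$ there. When no set is mentioned, it is $\C^+$. We say that $f$ is \emph{moderate} if $f\lesssim D^{O(1)}$. A moderate function is bounded by $D^{O(1)}$ on $\R$ and on a half-disc $|z|\le D^{-O(1)/k}$.

\begin{definition}
A frame $w$ is \emph{joinable} if there are frames $w_t$, $0\le t\le1$, with $w_0=1$ and $w_1=w$, such that
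\begin{align}
&\|w_t\|\le D^{O(1)}\quad\text{on $\R$ and on a half-disc }|z|\le D^{-O(1)/k},\label{J1}\\
&\log\|w_s^{-1}w_t\|\le C\log D+D^{O(1)}|t-s|(1+|z|)^{k+5}\quad\text{on }\C^+.\label{J2}
\end{align}
\end{definition}

Continuity in $t$ is not required, since a jump by a bounded right factor does not change $\widehat w_t$.

\begin{lemma}\label{product}
Let $w^1,\dots,w^N$, $N\le D^{O(1)}$, be joinable frames whose partial products $w^1\cdots w^j$ are moderate, all bounds being uniform. Then $w^1\cdots w^N$ is joinable.
\end{lemma}

\begin{proof}
Run through the families $w^1\cdots w^{j-1}w^j_t$ on consecutive intervals of length $1/N$. Then \eqref{J1} is clear, and so is \eqref{J2} when $s,t$ lie in equal or adjacent intervals. Otherwise $|t-s|\ge1/N$, and the sum of the $N$ individual bounds is absorbed by the last term of \eqref{J2}.
\end{proof}

For a function $f$ and a real polynomial $\psi$ we write
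\[
L(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad U(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad
\Lambda_\psi=\begin{pmatrix}e^{i\psi/2}&0\\0&e^{-i\psi/2}\end{pmatrix}.
\]
Passing from $w$ to $\Lambda_\psi^{-1}w\Lambda_\psi$ multiplies the entry $w_{21}$ by $e^{i\psi}$, and $w_{12}$ by $e^{-i\psi}$.

\begin{proposition}\label{elementary}
The following frames are joinable:
\begin{enumerate}
\item[$(i)$] those bounded by $D^{O(1)}$ on the whole of $\C^+$;
\item[$(ii)$] moderate frames $\diag(\eta,1/\eta)$;
\item[$(iii)$] $L(f)$ and $U(f)$, for $f$ holomorphic and moderate.
\end{enumerate}
\end{proposition}

\begin{proof}
In case $(i)$ take $w_t=w$ for $t>0$. In case $(ii)$ take $w_t=\diag(\eta^t,\eta^{-t})$. In case $(iii)$ it suffices to treat $L(f)$. The idea is to introduce $f$ one sector at a time, after a conjugation which makes it bounded on that sector.

Let $|f|\le Ke^{M\omega}$ with $1\le K,M\le D^{O(1)}$. For $\lambda=M^{1/k}$ we have $M\omega(z)\le\omega(\lambda z)$ and $\lambda^{k+5}\le M^2$. Taking $\lambda z$ as the variable, we may therefore assume $M=1$.

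The addition formula gives $|\sin(k+4)\theta|+|\sin(k+5)\theta|\ge\sin\theta$ on $[0,\pi]$, and the functions $\sin l\theta/\sin\theta$ are continuous on this closed interval. Hence there are angles $0=\theta_0<\dots<\theta_J=\pi$, a small $\eps>0$, and monomials $\psi_1,\dots,\psi_J\in\{\pm z^{k+4},\pm z^{k+5}\}$, all depending only on $k$, such that
\begin{equation}\label{sector}
\Im\psi_j(re^{i\theta})\ge\tfrac14r^{k+4}\sin\theta\quad\text{for } r\ge1,\ \theta\in[\theta_{j-1}-\eps,\theta_j+\eps]\cap[0,\pi].
\end{equation}
Put $\psi_0=\psi_{J+1}=0$, $\chi_0=0$ and $\chi_J=1$. For $0<j<J$, let $\chi_j$ be a smooth function on $\C^+$ which, for $r\ge1$, depends only on $\theta$, equals $1$ for $\theta\le\theta_j-\eps$, and vanishes for $\theta\ge\theta_j+\eps$.

Let $0\le j\le J$, and let $\psi$ belong to the segment $[\psi_j,\psi_{j+1}]$. By \eqref{sector}, we have $|fe^{i\psi}\bar\partial\chi_j|\le CK(1+|z|)^{-3}$. The Cauchy transform $c_{j,\psi}$ of $fe^{i\psi}\bar\partial\chi_j$ over $\C^+$ is therefore continuous and bounded by $CK$, and
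\[
w_{j,\psi}=L\big(\chi_jf-e^{-i\psi}c_{j,\psi}\big)\Lambda_\psi
\]
is holomorphic. It is bounded by $CK$ on $\R$ and for $|z|\le1$. Moreover $w_{0,0}=1$, $w_{J,0}=L(f)$, and
\begin{align*}
w_{j,\psi}^{-1}w_{j,\psi'}&=L\big(c_{j,\psi}-e^{i(\psi-\psi')}c_{j,\psi'}\big)\Lambda_{\psi'-\psi},\\
w_{j-1,\psi_j}^{-1}w_{j,\psi_j}&=L\big((\chi_j-\chi_{j-1})fe^{i\psi_j}-c_{j,\psi_j}+c_{j-1,\psi_j}\big).
\end{align*}
The first matrix is bounded by $CKe^{2|\psi-\psi'|}$. The second is bounded by $CK$, again by \eqref{sector}. Running through the $J+1$ segments in turn, at constant speed, gives the required family.
\end{proof}

\section{Construction of the path at one scale}\label{local}

In this section $n=2$. For $\tau=1,2,3$ set
\[
Z_\tau=\{z:\ 1/(4\tau)\le|z|\le4\tau,\ \Im z\ge1/(\tau D)\},
\]
and let $Y$ be the closure of $\C^+\setminus Z_3$. Our goal is the following statement.

\begin{proposition}\label{key}
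Let $w$ be a moderate frame. Assume that $w_{11}$ has at most $D$ zeroes, counted with multiplicity, that they all lie in $Z_1$, and that $1/w_{11}\lesssim D^{O(1)}$ on $Y$. Then $w$ is joinable.
\end{proposition}

On $Z_3$ we have $1/(CD)\le\omega\le C$. By the maximum principle, \emph{a holomorphic function on $\C^+$ with $f\lesssim K$ on $Y$ satisfies $f\lesssim K$ everywhere}. We shall use this without further mention.

\subsection{Interpolation and models}

Let $E_\ell(u)=(1-u)\exp(\sum_{l=1}^{\ell}u^l/l)$. For a monic polynomial $p$ of degree $d\le D$ with zeroes in $Z_2$, define
\[
B_p(z)=\prod_{p(\alpha)=0}\frac{E_{k-1}(z/\alpha)}{E_{k-1}(z/\bar\alpha)}.
\]
Each factor is a Blaschke factor times the exponential of a polynomial with imaginary coefficients. Near $0$, its logarithm is a series with imaginary coefficients which starts in degree $k$. Since the distance from $Z_2$ to $Y$ is at least $1/(6D)$, it follows that
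\begin{equation}\label{B}
B_p^{\pm1}\lesssim1\ \text{ on }Y,\qquad\big|\log|B_p/p|\big|\le CD\log D\ \text{ on }Z_3.
\end{equation}

If $f$ is holomorphic near the zeroes of $p$, its \emph{remainder} modulo $p$ is the polynomial of degree less than $d$ given by Hermite's formula
\begin{equation}\label{hermite}
\frac1{2\pi i}\oint\frac{f(\zeta)}{p(\zeta)}\,\frac{p(\zeta)-p(z)}{\zeta-z}\,d\zeta.
\end{equation}
Let $\|f\|_p$ be the sum of the moduli of its coefficients. For $0<\eps\le1$, integrating over the boundary of the $\eps$-neighbourhood $O_\eps$ of the zeroes gives
\begin{equation}\label{norm}
\|f\|_p\le(C/\eps)^d\sup\nolimits_{O_\eps}|f|,\qquad\text{and hence}\qquad\|fg\|_p\le C^d\|f\|_p\|g\|_p.
\end{equation}

Let $\cV$ be the real span of $z^k,\dots,z^{k+3}$, with the Euclidean norm of the coefficients. If $\psi\in\cV$ and $\|\psi\|\le D^{O(1)}$, then $e^{\pm i\psi}\lesssim1$, so $\Lambda_\psi^{\pm1}$ is joinable. Let $\alpha\ne\alpha'$ be points of $Z_2$. Cubic interpolation of $\psi/z^k$, at nodes symmetric about $\R$, shows that one can prescribe
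\begin{itemize}
\item $\psi(\alpha)$ and $\psi'(\alpha)$ in the unit disc, with $\|\psi\|\le CD^3$;
\item or $\psi(\alpha)$ and $\psi(\alpha')$ in the unit disc, with $\|\psi\|\le CD^3/|\alpha-\alpha'|$.
\end{itemize}

\begin{lemma}\label{interpolation}
If $\log\|c\|_p\le D^{O(1)}$, there is a holomorphic function $\gamma$ on $\C^+$ with $\gamma\equiv c\pmod p$ and $\gamma\lesssim e^{-D}$.
\end{lemma}

\begin{proof}
Replace $c$ by its remainder, so that $|c(z)|\le\|c\|_p|z+i|^D$ on $\C^+$. Let $M=\log^+\|c\|_p+D^2$. For each zero $\alpha$ of $p$, repeated according to multiplicity, choose $\psi_\alpha\in\cV$ of norm $D^{O(1)}$ with $\psi_\alpha(\alpha)=-iM$. Put
\[
\theta_\alpha(z)=e^{i\psi_\alpha(z)-M}\Big(\frac{\alpha+i}{z+i}\Big)^D,\qquad\gamma=c\Big(1-\prod_\alpha(1-\theta_\alpha)\Big).
\]
Since $\theta_\alpha(\alpha)=1$, we have $\gamma\equiv c$. Expanding the product gives $\gamma\lesssim\|c\|_pC^De^{-M}\le e^{-D}$.
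\end{proof}

\begin{definition}
A \emph{datum} is a pair $(p,c)$, with $p$ as above and $c$ invertible modulo $p$. Its \emph{height} is $\log^+\|c\|_p+\log^+\|1/c\|_p$. A \emph{model} of $(p,c)$ is a moderate frame
\[
\begin{pmatrix}B_p&\beta\\\gamma&(1+\beta\gamma)/B_p\end{pmatrix}\qquad\text{with }\gamma\equiv c\pmod p.
\]
The model is \emph{small} if $\beta,\gamma\lesssim e^{-D}$.
\end{definition}

In any model $\beta\equiv-1/c\pmod p$. By Lemma~\ref{interpolation}, every datum of height $D^{O(1)}$ has a small model. Two models $w,w'$ of the same datum are related by
\begin{equation}\label{compare}
w=L\Big(\frac{\gamma-\gamma'}{B_p}\Big)\,w'\,U\Big(\frac{\beta-\beta'}{B_p}\Big),
\end{equation}
and both outer factors are holomorphic and moderate, hence joinable.

Call a frame \emph{almost triangular} if
\[
w_{11},w_{22}\lesssim1+e^{-D/2},\qquad w_{21}\lesssim e^{-D/2},\qquad w_{12}\lesssim D^{O(1)}.
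\]
Small models are almost triangular. After conjugation by a constant matrix $\diag(D^{-s},D^s)$, with a suitable $s=O(1)$, an almost triangular frame becomes $\lesssim1+D^{-2}$. Consequently
\begin{equation}\label{long}
\text{a product of at most $D^2$ almost triangular frames is moderate,}
\end{equation}
provided that the bounds on the factors are uniform.

The next lemma is one step of our Euclidean algorithm. The point is that heights increase additively.

\begin{lemma}\label{step}
Let $D^4\le H\le D^{O(1)}$ and $\delta=D^{-10}H^{-1}$. Let $w$ be a small model of a datum $(p,c)$ of height $h\le H$, where $d=\deg p\ge1$ and the zeroes of $p$ lie within $D^{-2}$ of $Z_1$. Then $w$ is a product, in some order, of at most three joinable almost triangular frames and of either
\begin{enumerate}
\item[$(1)$] small models of two data $(p_1,c_1)$, $(p_2,c_2)$, where $p=p_1p_2$ and neither factor is constant; or
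\item[$(2)$] a small model of one datum $(p_1,c_1)$, where $\deg p_1=d-1$ and the zeroes of $p_1$ lie within $1000\delta$ of a zero of $p$.
\end{enumerate}
The new data have height at most $h+D^3$. The exponents $O(1)$ in the bounds for the new models depend only on the one in $H\le D^{O(1)}$, and not on $w$.
\end{lemma}

We prove the lemma by distinguishing two cases.

\subsection{Case 1: the zero set of $p$ has diameter greater than $\delta$}

Take two zeroes at distance greater than $\delta$, and an element of $\cV$ with values $i$ and $-i$ at them. We perturb it within a ball of $\cV$ of radius $1/C$, small enough to preserve the signs of these two imaginary parts. For each zero $\alpha$, the functional $\psi\mapsto\Im\psi(\alpha)$ has norm at least $1/(CD^3)$. So the slab $|\Im\psi(\alpha)|\le D^{-5}$ occupies a proportion at most $CD^{-2}$ of the ball. We thus find $\psi_0\in\cV$ with $\|\psi_0\|\le D^4/\delta$ and $|\Im\psi_0|\ge D^{-5}$ at every zero of $p$, both signs occurring.

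Write $p=p_1p_2$, where $\Im\psi_0<0$ at the zeroes of $p_1$ and $\Im\psi_0>0$ at those of $p_2$, and put $B_i=B_{p_i}$. Within distance $\eps=\delta D^{-10}$ of a zero, $\Im\psi_0$ keeps its sign and has modulus at least $D^{-5}/2$. In particular the two groups of zeroes are at least $2\eps$ apart. By \eqref{B} and \eqref{norm}, the data
\[
(p_1,c_1)=(p_1,c/B_2),\qquad(p_2,c_2)=(p_2,cB_1)
\]
have height at most $h+CD\log D$.

Let $\psi=4HD^5\psi_0$. Then $|e^{-i\psi}|\le e^{-2H}$ on the $\eps$-neighbourhood of the zeroes of $p_1$, and $|e^{i\psi}|\le e^{-2H}$ on that of the zeroes of $p_2$. Define rational functions
\[
x=\frac{p_2^2\,\tilde x}{p_1\,(z+i)^{2D}},\qquad y=\frac{p_1^2\,\tilde y}{p_2\,(z+i)^{2D}},
\]
where the polynomials $\tilde x,\tilde y$, of degrees less than $\deg p_1,\deg p_2$, are determined by
\[
\beta_1:=B_1x\equiv-e^{-i\psi}/c_1\pmod{p_1},\qquad\gamma_2:=B_2y\equiv c_2e^{i\psi}\pmod{p_2}.
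\]
By \eqref{B} and \eqref{norm}, their coefficients are at most $\exp(h-2H+D^2)$. Hence $|x|,|y|\le e^{-D}$ on $Y$. Lemma~\ref{interpolation} supplies the missing entries $\gamma_1,\beta_2$ of small models
\begin{align*}
w_1&=L(\gamma_1/B_1)\diag(B_1,1/B_1)\,U(x),\\
w_2&=L(y)\diag(B_2,1/B_2)\,U(\beta_2/B_2)
\end{align*}
of $(p_1,c_1e^{i\psi})$ and $(p_2,c_2e^{i\psi})$. Consider the commutator
\[
X=U(-x)L(y)U(x)L(-y)=\begin{pmatrix}1-xy+x^2y^2&-x^2y\\-xy^2&1+xy\end{pmatrix}.
\]
Thanks to the factors $p_1^2$ and $p_2^2$, it has no poles in $\C^+$. It lies within $e^{-D}$ of the identity on $Y$, hence on $\C^+$, and so it is joinable. We have
\[
w_1Xw_2=L(\gamma_1/B_1)\diag(B_1,1/B_1)\,L(y)U(x)\diag(B_2,1/B_2)\,U(\beta_2/B_2).
\]
The entries of this frame in positions $11$, $21$ and $12$ are
\[
B_p,\qquad\gamma_1B_2+\gamma_2/B_1,\qquad\beta_1/B_2+\beta_2B_1.
\]
The second is congruent to $ce^{i\psi}$ modulo both $p_1$ and $p_2$, and the last two are $\lesssim2e^{-D}$. Therefore, with $\Lambda=\Lambda_\psi$,
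\[
(\Lambda w_1\Lambda^{-1})(\Lambda X\Lambda^{-1})(\Lambda w_2\Lambda^{-1})
\]
is a model of $(p,c)$. Its outer factors are small models of $(p_1,c_1)$ and $(p_2,c_2)$. Its middle factor is almost triangular, and joinable by Lemma~\ref{product}. Comparing it with $w$ by \eqref{compare} introduces two more joinable almost triangular factors. This is alternative $(1)$.

\subsection{Case 2: the zero set of $p$ has diameter at most $\delta$}

Let $\alpha$ be a zero of $p$, and let $u=(z-\alpha)/\delta$. We look for a twist after which the whole cluster of zeroes acts like a simple one. Put
\[
\tilde c=\frac{c\,p}{(z+i)B_p},\qquad\mu(f)=\frac1{2\pi i}\oint\frac{\tilde cf}{p}\,dz,\qquad N=\max_{l<d}|\mu(u^l)|.
\]
The functional $\mu$ vanishes on multiples of $p$. Taking remainders in the variable $u$ gives
\begin{equation}\label{mu}
|\mu(f)|\le C^dN\sup\nolimits_{|u|\le2}|f|.
\end{equation}
Together with \eqref{hermite}, this yields $\|\tilde c\|_p\le C^dN$. Conversely, $N\le(C/\delta)^d\|\tilde c\|_p$. Since $\|\tilde c^{\pm1}\|_p\le e^{h+D^2}$, we conclude from \eqref{norm} that $|\log N|\le h+2D^2$.

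Consider the entire function $\Phi(s)=\mu(e^{su})$. By \eqref{mu}, $|\Phi(s)|\le C^dNe^{2|s|}$. By Cauchy's inequalities, $\max_{|s|\le1}|\Phi|\ge N/d!$. Hence $|\Phi(s)|e^{-3|s|}$ attains its maximum on $\C$ at a point $s_0$, and
\[
|s_0|\le D^2,\qquad\big|\log|\Phi(s_0)|\big|\le h+D^3.
\]
The functional $\nu(f)=\mu(e^{s_0u}f)/\Phi(s_0)$ satisfies $\nu(1)=1$ and $|\nu(e^{su})|\le e^{3|s|}$. Cauchy's inequalities now give $|\nu(u^l)|\le l!\,(3e/l)^l\le9^l$ for $l\ge1$, so that
\begin{equation}\label{nu}
|\nu(f)|\le10\sup\nolimits_{|u|\le10}|f|.
\end{equation}

Choose $\psi\in\cV$ with $e^{i\psi(\alpha)}=1/\Phi(s_0)$, $i\psi'(\alpha)=s_0/\delta$ and $\|\psi\|\le D^6/\delta$. By Taylor's formula,
\begin{equation}\label{taylor}
|i\psi-i\psi(\alpha)-s_0u|\le CD^6\delta\le D^{-1}\qquad\text{for }|u|\le10.
\end{equation}
Let $Q$ be the remainder of $\tilde ce^{i\psi}$ modulo $p$. For $|z-\alpha|\ge1000\delta$, with $\mu$ acting in the variable $\zeta$, we have
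\[
(z-\alpha)\frac{Q(z)}{p(z)}=\mu\Big(\frac{e^{i\psi(\zeta)}}{1-u(\zeta)/u(z)}\Big).
\]
By \eqref{taylor}, the right-hand side is $\nu$ applied to a function which is within $1/20$ of $1$ on $|u|\le10$. So \eqref{nu} gives
\begin{equation}\label{simple}
\big|(z-\alpha)Q(z)/p(z)-1\big|\le1/2\qquad\text{for }|z-\alpha|\ge1000\delta.
\end{equation}
Thus $Q$ has degree $d-1$, its leading coefficient is within $1/2$ of $1$, and its zeroes lie within $1000\delta$ of $\alpha$. Let $p_1$ be the monic multiple of $Q$ by a constant, and set
\[
r=\frac{(z+i)Q}{p},\qquad\eta=\frac{B_{p_1}}{B_p\,r},\qquad J=\begin{pmatrix}0&\eta\\-1/\eta&0\end{pmatrix}.
\]
By \eqref{simple}, $|r|^{\pm1}\le D^2$ on $Y$. Hence $\eta^{\pm1}$ are holomorphic and moderate, and $J^{-1}$ is joinable.

With $\Lambda=\Lambda_\psi$, the frame $\Lambda^{-1}w\Lambda$ is a model of $(p,ce^{i\psi})$, and $B_pr\equiv ce^{i\psi}\pmod p$. So, for a moderate holomorphic $f$, the first column of $L(f)\Lambda^{-1}w\Lambda$ is $(B_p,B_pr)^T$. Consequently $JL(f)\Lambda^{-1}w\Lambda$ is a model of $(p_1,c_1)$, where
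\[
c_1=-B_p/\eta=-p\,(B_p/p)^2(z+i)\,Q/B_{p_1}.
\]

Let us estimate the new height. By \eqref{B}, $\big|\log|c_1/p|\big|\le CD\log D$ on $Z_3$. Also $\|p\|_{p_1}\le C^D$, so only $\|1/p\|_{p_1}$ needs attention. Let $Q^\sharp$ be the remainder of $1/Q$ modulo $p$. The polynomial $(1-QQ^\sharp)/p$ is an inverse of $p$ modulo $p_1$. Estimating it on $|z|=9$, where $|p|\ge1$, gives
\[
\|1/p\|_{p_1}\le C^D(1+\|Q\|_p\|1/Q\|_p).
\]
In the last product the constant $e^{i\psi(\alpha)}$ cancels, while $|\psi-\psi(\alpha)|\le3D^2$ for $|u|\le2$. By \eqref{B} and \eqref{norm}, the product is at most $e^{h+CD^2}$. So $(p_1,c_1)$ has height at most $h+D^3$.

Let $w_1$ be the small model of $(p_1,c_1)$ provided by Lemma~\ref{interpolation}. By \eqref{compare}, there are moderate holomorphic $f',f''$ such that
\[
w=w_-w_1w_+,\qquad w_-=\Lambda L(-f)J^{-1}L(f'),\qquad w_+=U(f'')\Lambda^{-1}.
\]
Both $w_-$ and $w_+$ are joinable. The frame $w_+$ is moderate and upper triangular, with diagonal entries $\lesssim1$. Since $w$ and $w_1$ are small models, multiplying out shows that $w_-=ww_+^{-1}w_1^{-1}$ is almost triangular as well. This is alternative $(2)$, and Lemma~\ref{step} is proved. \qed

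\subsection{Proof of Proposition~\ref{key}}

Let $p$ be the monic polynomial with the zeroes of $w_{11}$, and let $\eta=w_{11}/B_p$. Then $\eta^{\pm1}$ are holomorphic and moderate, and $\diag(1/\eta,\eta)w$ is a model of a datum $(p,c)$. Its off-diagonal entries represent $c$ and $-1/c$, so by \eqref{norm} the height $h_0$ is at most $D^{O(1)}$. By \eqref{compare}, it suffices to prove that a small model of $(p,c)$ is joinable.

Put $H=h_0+2D^4$, and apply Lemma~\ref{step} as long as a model with a nonconstant polynomial remains. Alternative $(2)$ lowers the total degree by one, so it occurs at most $D$ times. Alternative $(1)$ splits a degree into two positive parts, so it also occurs at most $D$ times. Thus all heights stay below $H$, and all zeroes stay within $1000D\delta\le D^{-2}$ of $Z_1$, as the lemma requires. By the last sentence of the lemma, the exponents $O(1)$ are uniform along the process.

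A small model with $p=1$ equals $L(\gamma)U(\beta)$, and is joinable. We have therefore written the initial small model as a product of at most $7D+1$ joinable almost triangular frames. It is joinable by \eqref{long} and Lemma~\ref{product}. \qed

\section{Construction of the whole path and proof of Theorem~\ref{main}}\label{global}

Both main theorems rest on the following one.

\begin{theo}\label{path}
Let $G\in\cU_n$ have finite order at most $\rho$. There are an integer $m$ with $\rho\le m\le C_n(1+\rho)$, and functions $G_t\in\cU_n$, $0\le t\le1$, such that $G_0=1$, $G_1=G$ and
\[
[G_s^{-1}G_t]\le C|t-s|^{1/m}.
\]
\end{theo}

We may assume $n\ge2$. The integer $k\ge5$ will be chosen at the end. Constants $C$ may now depend on $\rho$ too, whereas the exponents $O(1)$ depend only on $n$.

\subsection{A sequence of frames}

Let $N_*$ be large in terms of $n,\rho,k$, and for $j\ge0$ put
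\[
R_j=2^{j/n},\qquad N_j=\lceil N_*R_j^{\rho+1}\rceil.
\]
Replacing $G(z)$ by $G(\eps z)$ with $\eps>0$ small does not affect the statement. So we may assume that
\[
\log\|G^{\pm1}\|\le N_j/1000\quad\text{for }|z|\le1000R_j\text{ and all }j,
\]
and that $\|G^{-1}-1\|\le e^{-N_n}$ for $|z|\le1$. By Lemma~\ref{bernstein},
\begin{equation}\label{strip}
\log\|G(z)^{\pm1}\|\le CN_j|\Im z|/R_j\qquad\text{for }|z|\le100R_j.
\end{equation}
Let $T_j$ be the Taylor polynomial of $G$ of degree less than $N_j$. By Cauchy's inequalities,
\begin{equation}\label{T}
\|G^{-1}T_j-1\|\le e^{-N_j}\qquad\text{for }|z|\le100R_j.
\end{equation}

Given vectors $\bx_j,\by_j$ in the unit ball of $\C^n$, define
\[
v_j(z)=T_j(z)\bx_j+(z/R_j)^{N_j}\by_j,\qquad d_j=N_j\qquad(j\ge n).
\]
For $j<n$ we take instead $v_j=\bx_j=\by_j$ and $d_j=0$. In both cases
\begin{equation}\label{ends}
\begin{aligned}
|G^{-1}v_j-\bx_j|&\le e^{-N_j/2}&&\text{for }|z|\le R_j/2,\\
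|(z/R_j)^{-d_j}v_j-\by_j|&\le e^{-N_j/2}&&\text{for }|z|\ge2R_j.
\end{aligned}
\end{equation}
Put $\sigma_j(z)=\max(1,|z|/R_j)^{d_j}$ and $\Delta_j=\det(v_j,\dots,v_{j+n-1})$. For $j\le i\le j+n$ we have $R_j\le R_i\le2R_j$ and $N_j\le N_i\le CN_j$. By \eqref{strip} and \eqref{T}, on the rectangle $|\Re z|\le4R_j$, $|\Im z|\le R_j/N_j$,
\begin{equation}\label{lip}
v_i/\sigma_i\text{ is bounded by $C$ and has Lipschitz constant at most }CN_j/R_j.
\end{equation}

\begin{lemma}\label{generic}
The vectors $\bx_j,\by_j$ can be chosen so that, for all $j\ge0$,
\begin{enumerate}
\item[$(i)$] $|\det(\bx_j,\dots,\bx_{j+n-1})|$ and $|\det(\by_j,\dots,\by_{j+n-1})|$ are at least $1/N_j$;
\item[$(ii)$] $|\Delta_j|\ge N_j^{-2}\sigma_j\cdots\sigma_{j+n-1}$ on $[-4R_j,4R_j]$;
\item[$(iii)$] $|v_j\wedge\dots\wedge v_{j+n-2}|\ge e^{-N_j^2}$ for $|z|\le100R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the $\bx_j$, and the $\by_j$ with $j\ge n$, independently and uniformly in the ball. Fix $j$ and write $N=N_j$, $R=R_j$.

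For $n$ independent bounded vectors with bounded densities, $|\det|\le\eps$ has probability at most $C\eps^2$. Indeed, $|\det|$ is the product of the distances of each vector from the span of the preceding ones. Given those preceding vectors, the last distance is less than $t$ with probability at most $Ct^2$, and each of the others has bounded moment of order $-2$. So $(i)$ fails with probability at most $CN^{-2}$.

At a real point of $[-4R,4R]$, the vector $v_i/\sigma_i$ has bounded density: this is due to $\bx_i$ where $\sigma_i=1$, and to $\by_i$ elsewhere. By \eqref{lip}, it suffices to check $(ii)$, with an extra factor $2$, at $CN^3$ points. So $(ii)$ fails with probability at most $CN^3N^{-4}$.

For $|z|\le100R$, the vectors $v_i$ have bounded density by \eqref{T}, while $v_i$ and $Rv_i'$ are bounded by $e^{CN}$. Suppose that, at some point, the least singular value of $(v_j,\dots,v_{j+n-2})$ is at most $2\eps$. Then one column is within $C\eps$ of the span of the others, which has complex codimension at least $2$. At a given point this has probability at most $e^{CN}\eps^4$. Take $\eps=e^{-N^2/n}$ and a net of $e^{CN}\eps^{-2}$ points. We find that $(iii)$ fails with probability at most $e^{CN}\eps^2\le1/N$.

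The total probability of failure is at most $C\sum_j1/N_j\le C/N_*<1$.
\end{proof}

Fix such a choice. For $i<n$ let $\phi_i=1$. For $i\ge n$ let $\phi_i(z)=\prod_\beta E_{k-1}(z/\beta)$, where $\beta$ runs over the zeroes of $1+(z/R_i)^{2N_i}$ in the lower half-plane. The vectors $\tilde v_i=v_i/\phi_i$ are holomorphic on $\C^+$.

We say that an estimate holds \emph{at scale $j$} if it holds in the sense of Sections~\ref{frames} and~\ref{local}, in the variable $\xi=z/R_j$ and with $D=N_j^4$.

\begin{proposition}\label{chain}
There are frames $w_j$, $j\ge0$, with $w_0$ constant, such that at scale $j$
\begin{equation}\label{close}
G^{-1}w_j\lesssim D^{O(1)}\ \text{ for }|\xi|\le1,\qquad w_j\lesssim D^{O(1)}\ \text{ for }|\xi|\ge1/12,
\end{equation}
and $w_j^{-1}w_{j+1}$ is joinable.
\end{proposition}

\begin{proof}
We work at scale $j$, with $j\le i\le l:=j+n-1$. Let $i\ge n$. Since $2N_i\ge k$, the convergence factors cancel in the product
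\[
\phi_i(z)\overline{\phi_i(\bar z)}=1+(z/R_i)^{2N_i},
\]
whose modulus on $Y$ lies between $\sigma_i^2/2$ and $2\sigma_i^2$. The quotient $\overline{\phi_i(\bar z)}/\phi_i(z)$ is one of the products $B_p$. So \eqref{B} gives $(|\phi_i|/\sigma_i)^{\pm1}\lesssim2$ on $Y$; this is trivial for $i<n$. By \eqref{ends} and \eqref{lip}, it follows that on $Y$
\begin{equation}\label{columns}
G^{-1}\tilde v_i\lesssim C\ \text{ where }|\xi|\le1/12,\qquad\tilde v_i\lesssim C\ \text{ where }|\xi|\ge1/12.
\end{equation}
Here and below we use that $G^{\pm1}\lesssim1$ for $1/12\le|\xi|\le1$, by \eqref{strip}.

Outside $Z_1$ we have $|\Delta_j|\ge\frac12N_j^{-2}\sigma_j\cdots\sigma_l$. For $|\xi|\le1/4$ and for $|\xi|\ge4$, this follows from \eqref{ends} and Lemma~\ref{generic}$(i)$. For $\Im\xi\le1/D$ and $|\xi|\le4$, it follows from \eqref{lip} and Lemma~\ref{generic}$(ii)$. Hence the function
\[
a=\det(\tilde v_j,\dots,\tilde v_l)
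\]
has at most $D$ zeroes in $\C^+$, all in $Z_1$, and $1/a\lesssim D$ on $Y$. Let $p$ be the monic polynomial in $\xi$ with these zeroes.

By Lemma~\ref{generic}$(iii)$ and the corona theorem, there is a holomorphic vector $y$ on $|\xi|<100$ with $\det(v_j,\dots,v_{l-1},y)=1$ and $|y|\le e^{CN_j^2}$. By Cramer's rule,
\[
v_l=\sum_{i=j}^{l-1}c_iv_i+\Delta_jy,\qquad|c_i|\le e^{D}.
\]
Lemma~\ref{interpolation} gives holomorphic functions $\lambda_i\lesssim1$ with $\lambda_i\equiv c_i\phi_i/\phi_l\pmod p$; if $p=1$ we take $\lambda_i=0$. Then
\[
u_j=\frac1a\Big(\tilde v_l-\sum_{i=j}^{l-1}\lambda_i\tilde v_i\Big)
\]
is holomorphic on $\C^+$, and $w_j=(\tilde v_j,\dots,\tilde v_{l-1},u_j)$ has determinant $1$. The bounds \eqref{close} hold on $Y$ by \eqref{columns}, and then on $Z_3$ by the maximum principle. In particular $w_j$ is a frame. Clearly $w_0$ is constant.

An estimate $\lesssim D^{O(1)}$ at scale $j+1$ implies the same estimate at scale $j$, because $\omega(z/R_{j+1})\le\omega(z/R_j)$ and $N_{j+1}\le N_j^2$. So \eqref{close} shows that $W=w_j^{-1}w_{j+1}$ is moderate at scale $j$.

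The first $n-2$ columns of $W$ are the standard vectors $e_2,\dots,e_{n-1}$, and the last entry of its next column is $a$. After left multiplication by a signed permutation matrix of determinant $1$, it becomes
\[
\begin{pmatrix}1_{n-2}&*\\0&W'\end{pmatrix},\qquad W'_{11}=a.
\]
The $2\times2$ frame $W'$ is joinable by Proposition~\ref{key}. The displayed matrix is the product of $\diag(1_{n-2},W')$ and of $2(n-2)$ moderate elementary unipotent matrices. So $W$ is joinable by Proposition~\ref{elementary} and Lemma~\ref{product}.
\end{proof}

\subsection{Proofs of Theorems~\ref{path}, \ref{main} and~\ref{matrix}}\label{proofs}

\subsubsection{Proof of Theorem~\ref{path}}

Let $W_{j,t}$ be a family joining $1$ to $w_j^{-1}w_{j+1}$ at scale $j$. Let $L_0\ge1$ bound all the exponents $O(1)$ in \eqref{J1}, \eqref{J2} and \eqref{close}. Since $L_0$ depends only on $n$, we are free to take
\[
k=\lceil8L_0(\rho+1)\rceil,\qquad m=3k.
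\]
From now on constants may depend on $N_*$, but not on $j$. With $R=R_j$ and $D=N_j^4$, we have $D^{L_0/k}\le CR^{1/2}$.

Let $G_{j,t}\in\cU_n$ be the function associated with the frame $w_jW_{j,t}$ by Proposition~\ref{unitarize}. Then $G_{0,0}=1$ and $G_{j,1}=\widehat w_{j+1}=G_{j+1,0}$. Moreover, $G_{j,t}$ differs from $w_jW_{j,t}$ by a right factor which, together with its inverse, is bounded by $D^{O(1)}$ on $\C^+$.

By \eqref{close} and \eqref{J1}, $\log\|G^{-1}G_{j,t}\|\le C\log D$ on the half-disc $|z|\le RD^{-L_0/k}$. Lemma~\ref{bernstein} gives
\begin{equation}\label{limit}
[G^{-1}G_{j,t}]\le CR^{-1/2}\log D\le CR^{-1/3}.
\end{equation}
We claim that
\begin{equation}\label{holder}
[G_{j,s}^{-1}G_{j,t}]\le CR^{-1/6}|t-s|^{1/m}.
\end{equation}
If $D^{L_0}|t-s|\ge1$, then $|t-s|^{1/m}\ge R^{-1/6}/C$, and the claim follows from \eqref{limit} and \eqref{gauge}. Otherwise, \eqref{J2} gives $\log\|G_{j,s}^{-1}G_{j,t}\|\le C\log D$ on the half-disc of radius $R\,(D^{L_0}|t-s|)^{-1/(k+5)}$. By Lemma~\ref{bernstein}, the left-hand side of \eqref{holder} is then at most $CR^{-1/3}|t-s|^{1/(k+5)}$. This proves the claim.

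Divide $[0,1)$ into consecutive intervals $I_j$ with lengths proportional to $R_j^{-m/6}$. Let $G_t$ run through the family $G_{j,\cdot}$ on $I_j$, and set $G_1=G$. On each $\overline{I_j}$, estimate \eqref{holder} becomes $[G_s^{-1}G_t]\le C|t-s|^{1/m}$, with $C$ independent of $j$. The numbers $|I_j|^{1/m}$ form a geometric progression, so \eqref{gauge} extends the estimate to all $s,t<1$. By \eqref{limit}, it also holds for $t=1$. \qed

\subsubsection{Proof of Theorem~\ref{main}$(b)$ and of Theorem~\ref{matrix}}

Let $F$ be either the stem function of $g$, with $n=2$, or the matrix function of Theorem~\ref{matrix}. In both cases $\det F$ has no zeroes; in the second this is because $F(z)F(\bar z)^*=1$. By the classical theorem of Hadamard, $\det F=e^{nS}$ for a polynomial $S$ of degree at most $\rho$ with $S(0)=0$. The coefficients of $S$ are real in the first case and imaginary in the second. Thus $G=e^{-S}F$ belongs to $\cU_n$ and has order at most $\rho$.

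Take $m$ and $G_t$ from Theorem~\ref{path}, and put $H_t=e^{tS}G_t$. Since $\deg S\le m$, \eqref{gauge} gives $[H_s^{-1}H_t]\le C|t-s|^{1/m}$. By Proposition~\ref{criterion}, $F=\Exp(P)$. For small real $x$, the matrix $\log H_t(x)$ is a quaternion in the first case and is skew--Hermitian in the second. The same is therefore true of the coefficients of $P_t$. \qed

\subsection{Functions with zeroes}

The remaining argument follows the Weierstrass factorization of \cite{GV,CSS}, keeping track of the order. For the facts on scalar entire functions see \cite[Chapter I]{Le}.

\begin{proof}[Proof of Corollary~\ref{hadamard}]
Dividing by a power of $q$, assume $f(0)\ne0$. Let $F$ be the stem function. The function $\det F$ has order at most $\rho$ and is nonnegative on $\R$. So its zeroes can be listed in pairs $\zeta_j,\bar\zeta_j$, with $|\zeta_j|$ nondecreasing and $\sum|\zeta_j|^{-s}<\infty$ for $s>\rho$.

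The function $f$ has a zero $a_1$ on the sphere determined by $\zeta_1$. It is then left divisible by $q-a_1$ (see \cite{GSS}), and hence by $E_\ell(q;a_1)$. The stem function $A_1(z)$ of this factor is a normal matrix with eigenvalues $E_\ell(z/\zeta_1)$ and $E_\ell(z/\bar\zeta_1)$. Dividing by it removes exactly the pair $\zeta_1,\bar\zeta_1$ from the zeroes of the determinant. Continuing, we obtain $a_2,a_3,\dots$ such that $(A_1\cdots A_N)^{-1}F$ is entire for every $N$.

The scalar estimates for primary factors give $\|A_j-1\|\le C|z/\zeta_j|^{\ell+1}$ for $|z|\le|\zeta_j|/2$. They also give $\log\|A_j\|\le C_s|z/\zeta_j|^s$ for all $z$, if $\rho<s\le\ell+1$. So $\Pi=A_1A_2\cdots$ converges and has order at most $\rho$. On a given disc the tails of the product are eventually invertible, so $\Pi^{-1}F$ is entire and invertible. Its entries are entire quotients of functions of order at most $\rho$, and so have order at most $\rho$. Let $c$ be its value at $0$. Theorem~\ref{main}$(b)$, applied to the function with stem $\Pi^{-1}Fc^{-1}$, completes the proof.
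\end{proof}

We end with the two examples quoted in the Introduction. Each shows that the path in Theorem~\ref{main} cannot be replaced by a single polynomial.

\begin{example}\label{ex1}
The function $g=\exp_*(qi)*\exp_*(qj)$ is the integral of a path of degree one made of two segments. Its scalar part is $g_0=\cos^2q$, and $g^s=1$. Suppose that $g=\exp_*f$ with $f$ entire. Split $f=f_0+f_v$ into scalar and vectorial parts. Then $\exp(2f_0)=g^s$ forces $f_0=0$, and so $g_0=\mu(f_v^s)$, where $\mu$ now denotes the entire function with $\mu(z^2)=\cos z$ (see \cite{AdF,GPV}). All zeroes of $1+\mu$ are double, whereas $1+\cos^2z$ has simple zeroes. So $g$ has no entire $*$-logarithm. The obstruction is the branching of $\mu$ over $-1$ that was found in \cite{GPV}.
\end{example}

\begin{example}\label{ex2}
Let $\rho>1$. The Mittag-Leffler function $\sum_l z^l/\Gamma(1+l/\rho)$ has order $\rho$ and is bounded on the imaginary axis. So there is an entire function $b$ of order $\rho$ with $|b|\le1/2$ on $\R$. Write $b^\#(z)=\overline{b(\bar z)}$. The function $1-bb^\#$ is positive on $\R$. Splitting its Hadamard product between the two half-planes gives $1-bb^\#=aa^\#$, with $a$ entire of order at most $\rho$. Then
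\[
\begin{pmatrix}a&b\\-b^\#&a^\#\end{pmatrix}
\]
is the stem function of a nonvanishing entire slice--regular function of order exactly $\rho$. If $\rho$ is not an integer, this function has no counterpart in one complex variable.
\end{example}

\begin{thebibliography}{AdF1}

\bibitem[AdF]{AdF} A. Altavilla, C. de Fabritiis, \emph{$*$-exponential of slice-regular functions}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[AdF1]{AdF1} A. Altavilla, C. de Fabritiis, \emph{$*$-logarithm for slice regular functions}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 34 (2023).

\bibitem[AM]{AM} A. Altavilla, S. Mongodi, \emph{The $*$-exponential as a covering map}, Comput. Methods Funct. Theory.

\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967).

\bibitem[CSS]{CSS} F. Colombo, I. Sabadini, D. C. Struppa, \emph{Entire slice regular functions}, Springer, 2016; arXiv:1512.04215.

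\bibitem[FPM]{FPM} D. Feyel, A. de La Pradelle, G. Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. 13 (2008).

\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem[GPV]{GPV} G. Gentili, J. Prezelj, F. Vlacci, \emph{On a definition of logarithm of quaternionic functions}, J. Noncommut. Geom. 17 (2023).

\bibitem[GSS]{GSS} G. Gentili, C. Stoppato, D. C. Struppa, \emph{Regular functions of a quaternionic variable}, Springer, 2013.

\bibitem[GV]{GV} G. Gentili, I. Vignozzi, \emph{The Weierstrass factorization theorem for slice regular functions over the quaternions}, Ann. Global Anal. Geom. 40 (2011).

\bibitem[GP]{GP} R. Ghiloni, A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. 226 (2011).

\bibitem[KS]{KS} F. Kutzschebauch, L. Studer, \emph{Exponential factorizations of holomorphic maps}, Bull. Lond. Math. Soc. 51 (2019); arXiv:1905.01650.

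\bibitem[Le]{Le} B. Ya. Levin, \emph{Distribution of zeros of entire functions}, Amer. Math. Soc., 1964.

\bibitem[Ly]{Ly} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998).

\bibitem[Po]{Po} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Obshch. 4 (1955); Amer. Math. Soc. Transl. (2) 15 (1960).

\bibitem[WM]{WM} N. Wiener, P. Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. 98 (1957).

\bibitem[ZS]{ZS} V. E. Zakharov, A. B. Shabat, \emph{Integration of nonlinear equations of mathematical physics by the method of inverse scattering, II}, Funct. Anal. Appl. 13 (1979).

\end{thebibliography}

\end{document}
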